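\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{\mathbb{T}}
\newcommand{\St}{\mathbb{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\tup}[1]{\langle #1\rangle}
\newcommand{\rev}{\curvearrowleft}
\newcommand{\mus}{\overset{\rev}{\mu}{}^{\star}}
\newcommand{\bs}{\boldsymbol{\sigma}}
\newcommand{\bp}{\boldsymbol{\pi}}
\newcommand{\All}{\boldsymbol{\forall}}
\newcommand{\da}{\downarrow}
\newcommand{\ttt}{\mathit{tt}}
\newcommand{\Par}{\mathcal{P}}
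\newcommand{\Lf}{\mathfrak{L}_{\mathrm{f}}}
\newcommand{\Lr}{\mathfrak{L}_{\mathrm{r}}}
\newcommand{\Lb}{\mathfrak{L}_{\mathrm{b}}}
\newcommand{\rfm}{\rho^\forall_M}
\newcommand{\afm}{\alpha^\forall_M}
\newcommand{\gfm}{\gamma^\forall_M}
\DeclareMathOperator{\lfp}{lfp}
\DeclareMathOperator{\gfp}{gfp}
\DeclareMathOperator{\Reg}{Reg}

\title{\bf\Large Completeness of Regular Sets w.r.t.\ Traces\\ in Model Checking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Giacobazzi and Ranzato proved that a refinement of the domain of states
which is complete for Cousot and Cousot's $\mus$-calculus must contain
all sets of traces of the system, and that a complete simplification
must be trivial. Their theorem concerns domains comparable with states,
a restricted path quantifier, and formulae whose free variables denote
arbitrary sets of traces. This paper removes the three restrictions. For
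every total transition system, finite or infinite, an arbitrary abstract
domain gives the correct model checking verdicts on all closed formulae
if and only if it contains the \emph{regular} sets of traces of the
system and of its reversal. For the unrestricted binary quantifier, a
density condition is needed as well. We also classify all complete
domains and derive the complete shell and core of states. The
classifications hold for any complement-closed family of values of the
free variables, and the earlier theorem corresponds to the largest
family.
\end{abstract}

\section{Introduction}

A linear-time specification describes traces, whereas a model checker
for a branching-time logic manipulates sets of states. Cousot and
Cousot~\cite{CC00} related the two by abstract interpretation. They
gave a trace semantics to a past- and future-time fixpoint logic, the
$\mus$-calculus, and obtained its state semantics through the map
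$\afm$ that sends a set $X$ of traces to the states all of whose traces
in the model $M$ lie in $X$. Precision is lost when a formula is
evaluated connective by connective on states. One may therefore ask
which abstract domains $\rho$ satisfy
\[
M,s\models_\rho\phi\quad\Longleftrightarrow\quad
M,s\models_{\mathrm{trace}}\phi \eqno(*)
\]
for all states $s$ and specifications $\phi$.

This question was raised by Giacobazzi and Ranzato~\cite{GR06}, in a
paper extending~\cite{Ran01,GR02}. Let $M^*$ be the union of $M$ and its
time reversal. Their main theorem \cite[Sections~3.5 and~4]{GR06} says
that the least complete refinement of states is $\wp(M^*)$, and that the
only complete simplification of states is $\{\varnothing\}$. To our
knowledge this is still the strongest result on the question. It has
three restrictions.
\begin{itemize}
\item[(i)] Only refinements and simplifications of states are considered.
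\item[(ii)] The binary path quantifier of the calculus is replaced by
unary ones.
\item[(iii)] Completeness is required for open formulae, with free
variables ranging over all sets of traces. This is much more than $(*)$,
which concerns only the verdicts on closed formulae.
\end{itemize}
We determine exactly which domains satisfy $(*)$, without these
restrictions.

\paragraph*{The Scenario.}
Following~\cite{GR06}, an abstract domain is a union-closed family of
sets of traces. Each connective is interpreted by its best
approximation, and fixpoints are computed in the domain. We call a domain
\emph{adequate} if it satisfies $(*)$, and \emph{complete} if the abstract
value of each formula is the abstraction of its concrete value. Free
variables range over a given family $\Par$ of sets of traces. The choice
$\Par=\varnothing$ allows only closed formulae, and the choice of all
sets of traces is the setting of~\cite{GR06}. The two choices have
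different answers.

\begin{example}\label{ex:intro}
Take two states $a,b$ and all four transitions. The complete shell of
states in~\cite{GR06} has $2^{2^{\aleph_0}}$ elements. We shall see that
for closed formulae the shell consists of the unions of countably many
regular sets, and so has $2^{\aleph_0}$ elements. Next take the system
$1\to1$, $1\to2$, $2\to2$ of~\cite{CC00}. For closed future-time
formulae the complete core of states is not trivial: it contains the set
of traces of $M$ whose present state is~$2$.
\hfill$\Box$
\end{example}

\paragraph*{Complete Core and Shell.}
The shells and cores of~\cite{GR06} are obtained from the construction
of Giacobazzi, Ranzato and Scozzari~\cite{GRS00}, which makes a domain
complete for each connective on all arguments. For closed formulae the
natural candidate is instead the union closure of the definable sets. It
has the same shape as Ranzato and Tapparo's most abstract strongly
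preserving domain~\cite{RT07}. If all temporal operators are primitive,
an induction on formulae shows that such a domain is exact. Fixpoint
binders break this induction, because the abstract iteration passes
through sets that are not definable. It is not enough for the domain to
contain the answer.

\begin{example}\label{ex:ordinal}
On the ordinal $\omega+2$ let $f(X)=\{\beta\mid \delta\in X\text{ for all
}\delta<\beta\}$. The finite subsets of $\omega$ and their complements
form a Boolean algebra that is closed under $f$ and contains
$\lfp f=\omega+2$. In its union closure the best approximation of
$f(\omega)=\omega+1$ is $\omega$, so the abstract least fixpoint is only
$\omega$.
\hfill$\Box$
\end{example}

Fixpoint transfer theorems such as those of~\cite{CC79,BKP20} do not
settle the matter, since our domains are in general neither complete for
the connectives nor closed under them. Most of the work below goes into
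showing that the phenomenon of Example~\ref{ex:ordinal} never occurs in
the $\mus$-calculus.

\paragraph*{Main Results.}
A set of traces is \emph{regular} if it is definable in monadic
second-order logic along the trace, from the atomic propositions and the
members of $\Par$. For every total transition system and every
complement-closed $\Par$ we prove the following.
\begin{itemize}
\item[(1)] With the usual path quantifier, a domain is adequate if and
only if it contains $R\cap M^*$ for every regular $R$. Without time
reversal, $M$ replaces $M^*$. With the binary quantifier, $M^*$ is
replaced by the largest element of the domain, which must be invariant,
contain $M$, and meet every nonempty regular set
(Theorem~\ref{thm:adequate}).
\item[(2)] A domain is complete if and only if its largest element $N$
satisfies an explicit admissibility condition and the domain contains
$R\cap N$ for every regular $R$ (Theorem~\ref{thm:complete}).
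\item[(3)] For closed formulae and the usual quantifier, a countable
adequate domain exists only when the system is a permutation of a finite
set (Corollary~\ref{cor:size}). We also find the complete core of states,
and the systems for which states are already complete
(Corollary~\ref{cor:core}).
\end{itemize}
When $\Par$ contains all sets of traces, every set is regular. Then~(1)
gives the lower bound of~\cite{GR06} for arbitrary domains, under an
assumption on verdicts only.

The proof adapts the ranks of Kupferman and Vardi~\cite{KV01} to plays
that move in both directions of time. These ranks have been used to
collapse fixpoint alternation, see~\cite{GKL}; here they yield an
induction principle for fixpoints that tests only regular sets. On
$\omega$-words, unions of regular languages are the open sets of the
B\"uchi topology of Schwarz and Staiger~\cite{SS10,CFL}. Other work on
abstractions of temporal properties studies the expressiveness of
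abstracted linear languages~\cite{RT05}, or builds a finite domain for
one property at a time~\cite{HC14,WC26}. Here a single domain has to
serve all formulae.

\section{Abstract interpretation and model checking}

\subsection{Notation}
Let $\St\neq\varnothing$ be a set of states, possibly infinite, and let
$\to$ be a relation on $\St$ in which each state has a successor and a
predecessor. A \emph{trace} is a pair $\tup{i,p}$ of a present time
$i\in\Z$ and a path $p:\Z\to\St$. The set of traces is $\T$, and
$\neg X=\T\setminus X$. The \emph{model} is
$M=\{\tup{i,p}\mid p_k\to p_{k+1}\text{ for all }k\}$. Put
\[
\tau\tup{i,p}=\tup{i+1,p},\qquad r\tup{i,p}=\tup{-i,\lambda k.\,p_{-k}},
\qquad X_{\da s}=\{\tup{i,p}\in X\mid p_i=s\}.
\]
Then $r^2=\mathrm{id}$, $r\tau=\tau^{-1}r$, $\tau M=M$, and
$M_{\da s}\neq\varnothing$ for all $s$. We write $M^*=M\cup rM$. The
\emph{translates} of $\tup{i,p}$ are the traces
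$\tup{i-j,\lambda k.\,p_{k+j}}$, $j\in\Z$. Least and greatest fixpoints
refer to set inclusion unless another order is specified.

\subsection{Temporal abstract interpretation}
We consider three languages. All have the constructs
\[
\phi::=\bs_S\mid\bp_\Delta\mid X\mid\phi\vee\phi\mid\phi\wedge\phi\mid
\neg\phi\mid\oplus\phi\mid\mu X.\phi\mid\nu X.\phi
\qquad(S\subseteq\St,\ \Delta\subseteq\St^2).
\]
The future-time language $\Lf$ adds the unary quantifier $\forall\phi$.
The reversible language $\Lr$ adds $\forall\phi$ and the reversal
$\phi^\rev$. The language $\Lb$ adds $\phi^\rev$ and the binary
quantifier $\forall\phi_1{:}\phi_2$; this is the full calculus
of~\cite{CC00}, with conjunction made primitive. To guarantee that
fixpoints exist, we require that in $\mu X.\phi$ and $\nu X.\phi$ each
free occurrence of $X$ in $\phi$ lie under an even number of negations
and outside the first argument of every binary quantifier.

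The value $\sem\phi\xi\subseteq\T$ in an environment $\xi$ is defined as
in~\cite{CC00}. The atoms denote
$\bs_S=\{\tup{i,p}\mid p_i\in S\}$ and
$\bp_\Delta=\{\tup{i,p}\mid(p_i,p_{i+1})\in\Delta\}$, and we write $\ttt$
for $\bs_\St$. Next-time is $\oplus X=\tau^{-1}X$, and reversal is
$X^\rev=rX$. The binary quantifier is
\begin{equation}\label{eq:forall}
\All(X,Y)=X\cap\bs_H,\qquad\text{where } H=\{s\mid X_{\da s}\subseteq Y\},
\end{equation}
and the unary one is $\All(M,\cdot)$. We put $M^\circ=M$ for $\Lf$ and
$M^\circ=M^*$ for the other two languages.

\subsection{Complete and adequate domains}
An \emph{abstract domain} is a family $\rho\subseteq\wp(\T)$ closed under
arbitrary unions. We write $\rho(X)$ for its largest member contained in
$X$, and call $\rho(\T)$ its \emph{support}. These are the closure
operators on $\wp(\T)_\supseteq$ used in~\cite{GR06}. A domain
\emph{refines} another if it contains it, and \emph{simplifies} it if it
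is contained in it. With
$\afm(X)=\{s\mid M_{\da s}\subseteq X\}$ and $\gfm(S)=M\cap\bs_S$, the
domain of states is $\rfm=\{\gfm(S)\mid S\subseteq\St\}$.

The abstract value $\sem\phi^\rho\chi$, for an environment $\chi$ with
values in $\rho$, is obtained by applying $\rho$ after each atom and
connective and by taking fixpoints in the complete lattice
$\tup{\rho,\subseteq}$. The domain $\wp(\T)$ gives back the concrete
semantics.

Fix a family $\Par\subseteq\wp(\T)$ closed under complement, possibly
empty. A \emph{$\Par$-environment} for $\phi$ maps the free variables of
$\phi$ into $\Par$. When $\rho$ and such a $\xi$ are understood, we write
$h(\phi)=\sem\phi^\rho(\rho\circ\xi)$.

\begin{definition}
A domain $\rho$ is \emph{complete} for a language if
$h(\phi)=\rho(\sem\phi\xi)$ for all its formulae $\phi$ and all
$\Par$-environments $\xi$. It is \emph{adequate} if
$\afm(h(\phi))=\afm(\sem\phi\xi)$ for all such $\phi$ and $\xi$. The
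\emph{complete shell} of $\rfm$ is its least complete refinement, and the
\emph{complete core} is its greatest complete simplification.
\hfill$\Box$
\end{definition}

If $\rho$ refines $\rfm$ then $\afm\circ\rho=\afm$, so a complete
refinement of states is adequate. Since negation is antitone, the
inclusion $h(\phi)\subseteq\sem\phi\xi$ can fail. It holds, by the usual
induction, when $\phi$ contains no negation and no binary quantifier. We
refer to this as \emph{soundness}.

\subsection{Automata and games}
We use three classical facts. MSO stands for monadic second-order logic,
and alphabets are finite.
\begin{itemize}
\item[(F1)] A set of words indexed by $\N$ is MSO-definable iff it is
$\omega$-regular~\cite{Buc62}. A set of words indexed by $\Z$ is
MSO-definable over $\tup{\Z,<,0}$ iff it is a finite union of sets
$\{w\mid w_0w_1\cdots\in L,\ w_0w_{-1}\cdots\in L'\}$ with $L,L'$
$\omega$-regular. This follows from the first statement and the
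composition theorem for ordered sums~\cite{She75}.
\item[(F2)] Every $\omega$-regular language is defined by a closed formula
built from letters with $\vee,\wedge,\oplus,\mu,\nu$; see~\cite{AN01}.
\item[(F3)] On any Kripke structure, a modal $\mu$-calculus formula in
negation normal form holds at a point iff Verifier wins the evaluation
game from that point. Verifier has one positional strategy that wins from
all her winning positions~\cite{EJ91,Zie98}.
\end{itemize}

\section{Regular sets and temporal connectives}

Throughout this section one of the three languages is fixed.

\subsection{Regular sets}
The \emph{basic sets} are the sets $\bs_S$ and $\bp_\Delta$ and the
members of $\Par$. For $\Lf$ we add $M$, and for $\Lr$ and $\Lb$ we add
the reversals of all basic sets. Let $J=\N$ for $\Lf$, and $J=\Z$
otherwise. Given a finite list of basic sets, the \emph{word} of a trace
$t$ is the $J$-indexed word whose $k$-th letter records which sets of the
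list contain $\tau^kt$.

\begin{definition}
A set $R\subseteq\T$ is \emph{regular} if, for some finite list of basic
sets and some MSO sentence over $\tup{J,<,0}$, $R$ is the set of traces
whose word satisfies the sentence. For $N\subseteq\T$, the domain
$\Reg(N)$ consists of all unions of sets $R\cap N$ with $R$ regular. The
set $N$ is \emph{dense} if it meets every nonempty regular set.
\hfill$\Box$
\end{definition}

The regular sets form a Boolean algebra containing the basic sets and
$M$. An environment is \emph{regular} if its values are regular.

It is convenient to unfold the orbit of a trace. Let $I=\N\times\{0\}$
for $\Lf$ and $I=\Z\times\{0,1\}$ otherwise, and define $e_t:I\to\T$ by
$e_t(k,j)=r^j\tau^kt$. The maps $\tau$ and $r$ lift to $I$:
\[
\tau(k,0)=(k+1,0),\qquad\tau(k,1)=(k-1,1),\qquad r(k,j)=(k,1-j),
\]
with only the first clause for $\Lf$. The map $e_t$ commutes with them.
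Its fibres have at most two elements, since the traces $\tau^kt$ have
different present times. The inverse image $e_t^{-1}$ commutes with
complement, $\oplus$, reversal, and arbitrary unions and intersections.
By transfinite iteration it also commutes with fixpoints. So, for
quantifier-free $\phi$, the set $e_t^{-1}(\sem\phi\xi)$ is the value of
$\phi$ on the structure $I$, with atoms and variables pulled back
along~$e_t$.

\begin{lemma}\label{lem:regular}\
\begin{itemize}
\item[\rm(1)] A quantifier-free formula has a regular value in every
regular environment.
\item[\rm(2)] Every regular set is the value of a formula in a
$\Par$-environment.
\item[\rm(3)] For every regular $R$ there are a formula $\phi_R$ without
negations or quantifiers and a $\Par$-environment in which its value is
$R$ (for $\Lr$ and $\Lb$), or agrees with $R$ on $M$ (for $\Lf$).
\end{itemize}
\end{lemma}
\begin{proof}
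(1) For $\Lr$ and $\Lb$, take lists closed under reversal. The word of
$\tau^kt$ is the word of $t$ read from position $k$. The word of
$r\tau^kt$ is the word of $t$ read backwards from $k$, with letters
renamed. Hence, if $R$ is regular, $e_t^{-1}R$ is MSO-definable in the
word of $t$, uniformly in $t$; here a subset of $I$ is coded by at most
two subsets of $J$. The connectives and fixpoints on $\wp(I)$ are
MSO-definable. Finally, $t\in\sem\phi\xi$ iff
$(0,0)\in e_t^{-1}(\sem\phi\xi)$.

(2) and (3). Apply (F1) and (F2). A condition on the past of $t$ is a
condition on the future of $rt$, so it is expressed with one reversal. A
letter is an intersection of basic sets and their complements. These are
expressed by atoms and variables, possibly reversed, except for $M$ and
$\neg M$ in $\Lf$. For (2), express those two by $\forall\ttt$ and
$\neg\forall\ttt$. For (3), replace them by $\ttt$ and $\bs_\varnothing$,
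which does not affect values on $M$ because $\tau M=M$.
\end{proof}

\subsection{Fixpoints}
Park's induction principle bounds $\lfp F$ by any $U$ with
$F(U)\subseteq U$. The next lemma shows that it suffices to test $F$ on
the regular subsets of $U$. The set $U$ itself is arbitrary.

\begin{lemma}\label{lem:induction}
Let $\mu X.\psi$ be quantifier-free, let $\xi$ be a regular environment,
and put $F(Y)=\sem\psi\xi[X/Y]$. Let $U,W\subseteq\T$.
\begin{itemize}
\item[\rm(1)] If $F(R)\subseteq U$ for every regular $R\subseteq U$, then
$\lfp F\subseteq U$.
\item[\rm(2)] If $F(R)\supseteq W$ for every regular $R\supseteq W$, then
$\gfp F\supseteq W$.
\end{itemize}
\end{lemma}
\begin{proof}
Point (2) is point (1) for $\neg\psi[\neg X/X]$ and $U=\neg W$. For (1),
define
\[
K(R)=\bigcup_{E\subseteq\T\text{ finite}}
\lfp\bigl(\lambda Y.\,R\cup(E\cap F(Y))\bigr).
\]
Let $F_t$ be the operator defined by $\psi$ on $\wp(I)$ for the trace
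$t$. Define $K_t$ from $F_t$ in the same way, with $E$ ranging over the
finite subsets of $I$. The displayed fixpoint is monotone in $E$ and
$e_t$ has finite fibres, so $e_t^{-1}K(R)=K_t(e_t^{-1}R)$. Finiteness is
MSO-expressible over $J$. Thus, as in Lemma~\ref{lem:regular}(1), $K(R)$
is regular whenever $R$ is.

Suppose that $R\subseteq U$ is regular. The sets $R_0=R$ and
$R_{i+1}=R\cup F(R_i)$ are regular, and by hypothesis they are contained
in $U$. Each fixpoint in the definition of $K(R)$ is reached in finitely
many steps, and so lies in some $R_i$. Hence $K(R)\subseteq U$. It follows
that $K^j(\varnothing)\subseteq U$ for all $j\in\N$.

Put $\mu X.\psi$ in negation normal form with distinct bound variables,
and let $n$ be the number of its subformulae. It remains to prove that,
for every trace $t$,
\begin{equation}\label{eq:rank}
\lfp F_t\subseteq K_t^{4n+1}(\varnothing).
\end{equation}

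Consider the evaluation game on $I$. Its positions are the pairs
$(\theta,x)$ of a subformula and a point of $I$. Verifier chooses at
disjunctions and Refuter at conjunctions. The connectives $\oplus$ and
$\rev$ move $x$ to $\tau x$ and $rx$, and a binder or a bound variable
leads to the body of the fixpoint. Literals are terminal. Verifier wins
an infinite play iff the outermost variable visited infinitely often is
bound by $\nu$. Fix a strategy as in (F3). Let $\Gamma$ be the graph of
Verifier's winning positions, with the moves that respect this strategy.
It has out-degree at most two, and $(X,x)$ is a vertex iff $x$ belongs to
$V=\lfp F_t$.

For a vertex $v$, let $D(v)\subseteq V$ be the set of $y$ such that
$(X,y)$ is reachable from $v$ by a nonempty path. Write $D(x)$ for
$D((X,x))$. Since $X$ is outermost and bound by $\mu$, no path of $\Gamma$
visits $X$ infinitely often. So the transitive relation ``$y\in D(x)$'' on
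$V$ is well-founded. Moreover $x\in F_t(D(x))$ for $x\in V$, because the
strategy wins the game for $\psi$ from $x$ when $X$ is read as the set
$D(x)$. Define an increasing sequence by
\[
A_0=\varnothing,\qquad
A_{j+1}=\{x\in V\mid D(x)\setminus A_j\text{ is finite}\}.
\]

\emph{Claim 1: $A_{j+1}\subseteq K_t(A_j)$.} Let $x\in A_{j+1}$. The set
$E=\{x\}\cup(D(x)\setminus A_j)$ is finite. Let $Y$ be the least solution
of $Y=A_j\cup(E\cap F_t(Y))$. If $y\in E$ then $D(y)\subseteq A_j\cup E$.
By well-founded induction on $y\in E$ we get $D(y)\subseteq Y$, hence
$y\in F_t(Y)$, hence $y\in Y$. In particular $x\in Y$.

\emph{Claim 2: $A_{4n+1}=V$.} Suppose not. For each $j\le4n$, choose a
minimal element $x$ of $V\setminus A_{j+1}$. Then
$D(x)\subseteq A_{j+1}$, and $D(x)\setminus A_j$ is infinite. Take a
spanning tree, rooted at $(X,x)$, of the part of $\Gamma$ reachable from
$(X,x)$. By K\"onig's lemma it has an infinite branch $B_j$, each vertex
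of which has infinitely many descendants $(X,y)$ with $y\notin A_j$. Every
vertex $v$ of $B_j$ therefore satisfies
\[
D(v)\subseteq A_{j+1}\qquad\text{and}\qquad D(v)\not\subseteq A_j .
\]
So $B_0,\dots,B_{4n}$ are pairwise disjoint infinite paths without
repeated vertices. Call $k$ the level of a position $(\theta,(k,j'))$.
Each level has at most $2n$ positions, and a move changes the level by at
most one. Each $B_j$ must then meet all sufficiently large levels or all
sufficiently small ones. At most $2n$ disjoint paths can do either, which
allows at most $4n$ paths. This is a contradiction.

The two claims and the monotonicity of $K_t$ give \eqref{eq:rank}.
\end{proof}

\subsection{Quantifiers}
A quantifier inside a fixpoint links infinitely many traces, so the
counting argument above does not apply to it. We reduce to the
quantifier-free case by replacing quantified subformulae with their final
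values. The argument is purely order-theoretic, of the kind used for
systems of fixpoint equations~\cite{AN01}, and works in every domain.

Let $\phi$ be a formula whose bound variables are distinct from each other
and from its free variables. Let $q_1,\dots,q_m$ be the maximal
occurrences of quantified subformulae. Let $\phi^\circ$ be the
quantifier-free formula obtained by replacing each $q_j$ with a fresh
variable $Z_j$. Given $\rho$ and an environment $\chi$ for $\phi$ with
values in $\rho$, extend $\chi$ to the bound variables, from the outermost
inwards, by setting $\chi^*(Y)=\sem{\eta Y.\kappa}^\rho\chi^*$ for each
binder $\eta Y.\kappa$, where $\eta\in\{\mu,\nu\}$. Put
$c_j=\sem{q_j}^\rho\chi^*$.

\begin{lemma}\label{lem:freeze}
$\sem\phi^\rho\chi=\sem{\phi^\circ}^\rho\chi[Z_1/c_1,\dots,Z_m/c_m]$.
\end{lemma}
\begin{proof}
We omit the superscript $\rho$ and always interpret $Z_j$ by $c_j$.
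Consider the occurrences $\theta$ of subformulae that are not properly
inside any $q_j$. Let $\le_\theta$ be $\subseteq$ or $\supseteq$ according
as $\theta$ lies under an even or an odd number of negations. For
extensions $\chi',\chi''$ of $\chi$, write $\chi'\preceq\chi''$ if
$\chi'(Y)\le_\theta\chi''(Y)$ for each such binder
$\theta=\eta Y.\kappa$. By the syntactic condition on fixpoints, both
$\sem\theta$ and $\sem{\theta^\circ}$ are monotone from $\preceq$ to
$\le_\theta$. We show by induction on $\theta$ that
\[
\text{(a)}\ \ \chi'\preceq\chi^*\ \Rightarrow\
\sem\theta\chi'\le_\theta\sem{\theta^\circ}\chi',\qquad\quad
\text{(b)}\ \ \chi^*\preceq\chi'\ \Rightarrow\
\sem{\theta^\circ}\chi'\le_\theta\sem\theta\chi'.
\]
The lemma is the case $\theta=\phi$, $\chi'=\chi^*$.

For $\theta=q_j$ both statements are monotonicity. Atoms, variables and
connectives are immediate. Let $\theta=\eta Y.\kappa$. Reversing all the
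orders exchanges (a) with (b), and least with greatest fixpoints. So we may
assume that $\theta$ is a least fixpoint for ${\le}={\le_\theta}$. Put
\[
y^*=\chi^*(Y),\qquad f(\chi',y)=\sem\kappa\chi'[Y/y],\qquad
g(\chi',y)=\sem{\kappa^\circ}\chi'[Y/y].
\]
By induction, $g(\chi^*,y^*)=f(\chi^*,y^*)=y^*$.

For (a), let $z=\sem{\theta^\circ}\chi'$. Since
$g(\chi',y^*)\le g(\chi^*,y^*)=y^*$, we have $z\le y^*$. So
$\chi'[Y/z]\preceq\chi^*$, and by induction $f(\chi',z)\le g(\chi',z)=z$.
Thus $\sem\theta\chi'\le z$.

For (b), let $y=\sem\theta\chi'$. Monotonicity gives $y^*\le y$. So
$\chi^*\preceq\chi'[Y/y]$, and by induction $g(\chi',y)\le f(\chi',y)=y$.
Thus $\sem{\theta^\circ}\chi'\le y$.
\end{proof}

\begin{corollary}\label{cor:regular}
Every formula has a regular value in every regular environment.
\end{corollary}
\begin{proof}
Use induction on the formula, and Lemma~\ref{lem:freeze} with
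$\rho=\wp(\T)$. By \eqref{eq:forall}, each $c_j$ has the form
$C\cap\bs_H$, where $C$ is $M$ or the value of the first argument of
$q_j$. All free variables of that argument are free in $\phi$, so $C$ is
regular by induction. Hence $c_j$ is regular, and
Lemma~\ref{lem:regular}(1) applies to $\phi^\circ$.
\end{proof}

\subsection{All the connectives}

\begin{definition}
A set $N\subseteq\T$ is \emph{saturated} if each $M_{\da s}$ is contained
in $N$ or disjoint from $N$. It is \emph{admissible} if
$\tau N\subseteq N$ and, in addition,
\begin{itemize}
\item[--] for $\Lf$: $N$ is saturated;
\item[--] for $\Lr$: $rN=N$, and $N$ is saturated;
\item[--] for $\Lb$: $rN=N$, and $N$ is empty or dense.\hfill$\Box$
\end{itemize}
\end{definition}

Given $N$, write $X\equiv Y$ for $X\cap N=Y\cap N$, and extend this
pointwise to environments.

\begin{theorem}\label{thm:exact}
Let $N$ be admissible and let $\rho\supseteq\Reg(N)$. For $\Lb$, assume
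also that $\rho(\T)=N$. If $\xi$ is regular, $\chi$ takes values in $\rho$
and $\chi\equiv\xi$, then $\sem\phi^\rho\chi\equiv\sem\phi\xi$ for every
formula $\phi$.
\end{theorem}
\begin{proof}
We may assume $N\neq\varnothing$. Since $\rho$ contains $R\cap N$,
\begin{equation}\label{eq:approx}
Y\equiv R\text{ with $R$ regular}\quad\Longrightarrow\quad\rho(Y)\equiv R .
\end{equation}
We argue by induction on $\phi$, simultaneously for all $\rho,\xi,\chi$.
The induction is carried out twice: first for quantifier-free formulae,
and then for all formulae. All concrete values are regular, by
Corollary~\ref{cor:regular}.

\emph{Connectives.} By \eqref{eq:approx} it suffices to check that each
concrete transformer preserves $\equiv$ on the arguments at hand. This is
clear for atoms and Boolean operations. For $\oplus$ and reversal it
follows from $\tau N\subseteq N$ and $rN=N$, and for $\All(M,\cdot)$ it
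follows from saturation. For the binary quantifier, the abstract arguments
are $R_1\cap N$ and $R_2\cap N$ with $R_1,R_2$ regular. By density, the
regular set $(R_1)_{\da s}\setminus R_2$ is empty iff it misses $N$. Hence
$\All(R_1\cap N,R_2\cap N)=\All(R_1,R_2)\cap N$.

\emph{Fixpoints.} Let $\phi=\eta X.\psi$, and put
\[
F(Y)=\sem\psi\xi[X/Y],\qquad F^\sharp(a)=\sem\psi^\rho\chi[X/a],\qquad
V=\sem\phi\xi,\qquad U=\sem\phi^\rho\chi .
\]
The induction hypothesis gives
\begin{equation}\label{eq:ih}
a\in\rho,\quad R\text{ regular},\quad a\equiv R\quad\Longrightarrow\quad
F^\sharp(a)\equiv F(R).
\end{equation}
For regular $R$, put $R^-=R\cap N$ and $R^+=\rho(R\cup\neg N)$. These are
the least and the greatest member of $\rho$ that is $\equiv R$. By
\eqref{eq:ih}, $F^\sharp(V^+)\equiv V\equiv F^\sharp(V^-)$, so
$F^\sharp(V^+)\subseteq V^+$ and $F^\sharp(V^-)\supseteq V^-$. This gives
one inclusion:
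\[
U\cap N\subseteq V\ \text{ if }\eta=\mu,\qquad\qquad
V\cap N\subseteq U\ \text{ if }\eta=\nu .
\]
It remains to prove the opposite one.

Suppose first that $\phi$ is quantifier-free. Let $\eta=\mu$. If
$R\subseteq U\cup\neg N$ is regular, then $R^-\subseteq U$, so
$F(R)\equiv F^\sharp(R^-)\subseteq U$. Thus $F(R)\subseteq U\cup\neg N$,
and Lemma~\ref{lem:induction}(1) gives $V\subseteq U\cup\neg N$. Let
$\eta=\nu$. If $R\supseteq U\cap N$ is regular, then $U\subseteq R^+$, so
$U\subseteq F^\sharp(R^+)\equiv F(R)$. Thus $F(R)\supseteq U\cap N$, and
Lemma~\ref{lem:induction}(2) gives $U\cap N\subseteq V$. This completes
the first induction.

Now let $\phi$ be arbitrary, and apply Lemma~\ref{lem:freeze} in $\rho$.
By \eqref{eq:forall}, each $c_j$ has the form $\rho(a\cap\bs_H)$, where $a$
is $M$ or the abstract value of the first argument of $q_j$. By induction,
$a$ is $\equiv$ to a regular set. By \eqref{eq:approx}, so is $c_j$. The
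quantifier-free case, applied to $\phi^\circ$, now shows that $U\equiv R$
for some regular $R$. Since $U=F^\sharp(U)$, \eqref{eq:ih} yields
$F(R)\equiv R$. We claim that
\begin{equation}\label{eq:between}
(\lfp F)\cap N\ \subseteq\ R\cap N\ \subseteq\ \gfp F .
\end{equation}
For $\Lb$, the regular sets $F(R)$ and $R$ agree on a dense set, so they
are equal and \eqref{eq:between} follows. For $\Lf$ and $\Lr$, apply the
induction hypothesis for $\psi$ to the domain $\wp(\T)$. It gives
$F(Y)\equiv F(R)\equiv R$ for every $Y\equiv R$. Therefore
$F(R\cup\neg N)\subseteq R\cup\neg N$ and $F(R\cap N)\supseteq R\cap N$,
and \eqref{eq:between} follows again. As $U\equiv R$,
\eqref{eq:between} contains the missing inclusion for both $\mu$ and $\nu$.
\end{proof}

By \eqref{eq:approx}, the theorem applies to $\chi=\rho\circ\xi$ for every
$\Par$-environment $\xi$.

\section{Completeness of temporal languages}

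We can now classify the complete domains and the adequate ones. When
several formulae occur in an argument, we give them disjoint free
variables, so that one $\Par$-environment serves for all. We often use the
identity $h(\phi\vee\psi)=h(\phi)\cup h(\psi)$, which holds because domains
are closed under unions.

\subsection{Complete domains}

\begin{theorem}\label{thm:complete}
For each of $\Lf$, $\Lr$ and $\Lb$, a domain $\rho$ with support $N$ is
complete if and only if $N$ is admissible and $\rho\supseteq\Reg(N)$.
\end{theorem}
\begin{proof}
($\Leftarrow$) All members of $\rho$ are subsets of $N$. By
Theorem~\ref{thm:exact} and Corollary~\ref{cor:regular},
$h(\phi)=\sem\phi\xi\cap N=\rho(\sem\phi\xi)$.

($\Rightarrow$) Let $R$ be regular, and let $\phi$ define it, as in
Lemma~\ref{lem:regular}(2). Then
$N=h(\phi\vee\neg\phi)=\rho(R)\cup\rho(\neg R)$, so $\rho(R)=R\cap N$. Thus
$\rho\supseteq\Reg(N)$. Next, $N=h(\oplus\ttt)\subseteq\oplus N$, that is,
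$\tau N\subseteq N$. If reversal is present, then
$N=h(\ttt^\rev)\subseteq rN$, so $rN=N$. For the unary quantifier,
$M\cap N=\rho(M)=h(\forall\ttt)\subseteq\All(M,N)$, which says that $N$ is
saturated.

Consider finally $\Lb$, with $N\neq\varnothing$. If $R\cap N=\varnothing$,
then $h(\forall\ttt{:}\neg\phi)=\rho(\All(N,N))=N$, and completeness gives
$N\subseteq\All(\T,\neg R)$. So a regular set disjoint from $N$ contains no
trace whose present state is that of a trace in $N$. For any state $s$, the
set $\oplus\bs_{\{s\}}$ contains traces with every present state, so it
meets $N$. Since $\tau N\subseteq N$, we get $N_{\da s}\neq\varnothing$ for
all $s$. Hence a regular set disjoint from $N$ is empty.
\end{proof}

\subsection{Adequate domains}

\begin{theorem}\label{thm:adequate}
Let $\rho$ be any abstract domain.
\begin{itemize}
\item[\rm(1)] For $\Lf$ and $\Lr$, $\rho$ is adequate if and only if
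$\rho\supseteq\Reg(M^\circ)$.
\item[\rm(2)] For $\Lb$, $\rho$ is adequate if and only if its support $N$
is dense, $M\subseteq N=\tau N=rN$, and $\rho\supseteq\Reg(N)$.
\end{itemize}
The conditions are already necessary for adequacy on negation-free
formulae.
\end{theorem}
\begin{proof}
($\Leftarrow$) In (1) the set $M^\circ$ is admissible, and in (2) the set
$N$ is. By Theorem~\ref{thm:exact}, $h(\phi)$ and $\sem\phi\xi$ agree on
$M$, so they have the same image under $\afm$.

($\Rightarrow$) Adequacy implies that $M\subseteq h(\theta)$ iff
$M\subseteq\sem\theta\xi$. Let $R$ be regular, and take $\phi_R$ and
$\phi_{\neg R}$ from Lemma~\ref{lem:regular}(3).

For $\Lf$, the formula $\phi=\phi_R\wedge\forall\ttt$ has value $R\cap M$,
and $\phi\vee\phi_{\neg R}$ holds on all of $M$. So
$M\subseteq h(\phi)\cup h(\phi_{\neg R})$. By soundness,
$h(\phi)\subseteq R\cap M$ and $h(\phi_{\neg R})$ misses $R\cap M$. Hence
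$R\cap M=h(\phi)\in\rho$.

For $\Lr$, both $\theta=\phi_R\vee\phi_{\neg R}$ and $\theta^\rev$ have
value $\T$. So $M\subseteq h(\theta)$ and
$M\subseteq h(\theta^\rev)\subseteq r\,h(\theta)$, whence
$M^*\subseteq h(\phi_R)\cup h(\phi_{\neg R})$. Soundness gives
$R\cap M^*\subseteq h(\phi_R)\subseteq R$. Applying this to the regular set
$R\cap M^*$ in place of $R$, we find that $R\cap M^*\in\rho$.

For $\Lb$, let $\theta$ be any negation-free formula with value $\T$. Then
$\forall\ttt{:}\theta$ also has value $\T$, so
$M\subseteq\All(N,h(\theta))$. Since every state occurs in $M$, this means
that $M\subseteq N$ and $h(\theta)=N$. Taking $\theta=\oplus\ttt$ and
$\theta=\ttt^\rev$ gives $\tau N\subseteq N$ and $rN=N$; then $\tau N=N$,
because $r\tau r=\tau^{-1}$. Taking $\theta=\phi_R\vee\phi_{\neg R}$ and
using soundness gives $h(\phi_R)=R\cap N$ and
$h(\phi_{\neg R})=N\setminus R$. In particular $\rho\supseteq\Reg(N)$. If
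$R\cap N=\varnothing$, then $h(\forall\ttt{:}\phi_{\neg R})=N\supseteq M$.
Adequacy gives $M\subseteq\All(\T,\neg R)$, so $R=\varnothing$. Thus $N$ is
dense.
\end{proof}

\begin{remark}\label{rem:source}
Let $\Par=\wp(\T)$. Every set is then regular, and $\phi_R$ can be a
variable. The theorem says that the adequate domains are those containing
$\wp(M)$ for $\Lf$, those containing $\wp(M^*)$ for $\Lr$, and only
$\wp(\T)$ for $\Lb$. The proof uses no fixpoints in this case, and uses
nothing about $M$ except $\tau M=M$ and $M_{\da s}\neq\varnothing$. So it
covers all the models allowed in~\cite{GR06}. Also,
$\rho(X\cap Y)=\rho(\rho(X)\cap\rho(Y))$ holds in every domain, so
completeness for conjunction is automatic. The minimality of the shell
$\wp(M^*)$ in~\cite{GR06} is therefore a special case.
\hfill$\Box$
\end{remark}

\begin{remark}
The necessity in (1) does not depend on using best approximations or a
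Galois connection. It uses only soundness on negation-free formulae and the
inclusions $h(\phi\vee\psi)\subseteq h(\phi)\cup h(\psi)$ and
$h(\phi^\rev)\subseteq r\,h(\phi)$. Any semantics with these properties
that returns the correct verdicts must represent every $R\cap M^\circ$
exactly.
\hfill$\Box$
\end{remark}

\subsection{Complete shell}

\begin{corollary}\label{cor:shell}
For $\Lf$ and $\Lr$, the complete shell of $\rfm$ exists and equals
$\Reg(M^\circ)$. It is also the least adequate domain.
\end{corollary}
\begin{proof}
The domain $\Reg(M^\circ)$ contains each $M\cap\bs_S$ and is complete by
Theorem~\ref{thm:complete}. Complete refinements of states are adequate, so
Theorem~\ref{thm:adequate} gives the rest.
\end{proof}

\emph{From now on $\Par=\varnothing$}, so only closed formulae are
considered. Regular sets are then invariant under translation. Call a trace
\emph{ultimately periodic} if its path is so in both directions, and let
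$\mathit{UP}$ be the set of such traces. Suppose that $\St$ is finite. Then
there are countably many regular sets. For $\Lr$ and $\Lb$, (F1) and the
corresponding facts on $\omega$-regular languages show that every nonempty
regular set meets $\mathit{UP}$, and that the translation class of each
trace in $\mathit{UP}$ is regular.

\begin{corollary}\label{cor:size}
Consider closed formulae of $\Lf$ or $\Lr$.
\begin{itemize}
\item[\rm(1)] If $\St$ is finite and $\to$ is a permutation, the shell has
at most $4^{|\St|}$ elements.
\item[\rm(2)] In every other case, each adequate domain contains a copy of
the lattice $\wp(\N)$. If $\St$ is finite, the shell then has exactly
$2^{\aleph_0}$ elements.
\item[\rm(3)] Let $\St$ be finite. The shell for $\Lr$ contains all
translation-invariant subsets of $M^*$ if and only if no state lies on two
distinct simple cycles.
\end{itemize}
\end{corollary}
\begin{proof}
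(1) The set $M^*$ has at most $2|\St|$ translation classes.

(2) It suffices to find infinitely many disjoint nonempty regular subsets
of $M$. If $\St$ is infinite, take the sets $M_{\da s}$. If $\St$ is finite
and $\to$ is not a permutation, totality implies that some state has two
successors, and that this state is reachable from a simple cycle $C$. Hence
some state $c$ on $C$ has a successor $d$ other than its successor on $C$.
For each $k$, take the traces of $M$ that start at $c$, go round $C$ exactly
$k$ times, and then move to $d$. The upper bound for finite $\St$ holds
because there are countably many regular sets.

(3) If no state lies on two distinct simple cycles, each strongly connected
component is a single state or a simple cycle. Then
$M^*\subseteq\mathit{UP}$, and every translation class in $M^*$ is regular.
Otherwise $M$ has $2^{\aleph_0}$ translation classes, and there are more
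invariant sets than the shell has elements.
\end{proof}

With the binary quantifier the shell may fail to exist. For finite systems
the only obstruction is that a domain may separate a trace from its
translates.

\begin{corollary}\label{cor:binary}
For closed formulae of $\Lb$, the complete shell of $\rfm$ exists if and
only if ${\to}=\St\times\St$, and it is then $\Reg(\T)$. If $\St$ is finite,
then for any $\to$ the domain $\Reg(M^*\cup\mathit{UP})$ is the least
adequate domain consisting of translation-invariant sets.
\end{corollary}
\begin{proof}
By Theorems~\ref{thm:complete} and~\ref{thm:adequate}, the complete
refinements of states are exactly the adequate domains. If
${\to}=\St\times\St$, their support is $\T$, and $\Reg(\T)$ is the least
one.

Suppose that $a\not\to b$, so that $|\St|\geq2$. The traces outside $M^*$
with a nonconstant path form a regular set. It is nonempty, since there is a
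nonconstant path containing both $ab$ and $ba$. So the support of any
adequate domain $\rho$ contains such a trace $\tup{i,p}$. Let $\bar p$ be the
reversal of $p$. Some translate of $p$ differs from both $p$ and $\bar p$:
either $p$ has at least three translates, or it has period two and
$\bar p=p$. It follows that $N=\T\setminus(\Z\times\{p,\bar p\})$ is dense.
It also contains $M$ and is invariant under $\tau$ and $r$. Thus $\Reg(N)$ is
adequate and does not contain $\rho$, so $\rho$ is not least.

For finite $\St$, a translation-invariant set is dense iff it contains
$\mathit{UP}$. The last statement now follows from
Theorem~\ref{thm:adequate}(2).
\end{proof}

\subsection{Complete core}
Let $S_{\mathrm f}$ be the set of states from which exactly one infinite
forward path starts. Let $S_{\mathrm r}$ be the set of states whose connected
component is a single loop or a single cycle of length two.

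\begin{corollary}\label{cor:core}
For closed formulae, the complete core of $\rfm$ is
$\{\gfm(S)\mid S\subseteq S_{\mathrm f}\}$ for $\Lf$ and
$\{\gfm(S)\mid S\subseteq S_{\mathrm r}\}$ for $\Lr$. The domain $\rfm$ is
adequate for $\Lf$ iff $\to$ is a function, and for $\Lr$ iff $\to$ is an
involution. For $\Lb$ the core is $\{\varnothing\}$ unless $|\St|=1$.
\end{corollary}
\begin{proof}
Let $\rho\subseteq\rfm$ be complete, with support $N=\gfm(S)$, and apply
Theorem~\ref{thm:complete}. Since $\tau N\subseteq N$, the set $S$ is closed
under successors. If $s\in S$ and $s\to s'$, then
$N\cap\bp_{\{(s,s')\}}$ is a nonempty subset of $M_{\da s}$ that belongs to
$\rfm$. It therefore equals $M_{\da s}$, and $s'$ is the only successor of
$s$. So $S\subseteq S_{\mathrm f}$. With reversal we also have
$\tau N=N=rN\subseteq M$. Then $S$ is closed under predecessors and $\to$ is
symmetric on $S$, so $S\subseteq S_{\mathrm r}$.

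Conversely, $\gfm(S_{\mathrm f})$ is admissible for $\Lf$ and
$\gfm(S_{\mathrm r})$ is admissible for $\Lr$. On each of these sets, the word
of a trace is determined by its present state. So the stated domains contain
the required regular sets and are complete.

By Corollary~\ref{cor:shell}, $\rfm$ is adequate iff it equals its shell, that
is, iff it is complete. This means $S_{\mathrm f}=\St$ or
$S_{\mathrm r}=\St$, respectively.

For $\Lb$, a nonempty support $N\subseteq M$ is dense, so the regular set
$\neg M$ is empty and ${\to}=\St\times\St$. The states of $S$ have a unique
successor, so $|\St|=1$.
\end{proof}

For the second system of Example~\ref{ex:intro} we have $S_{\mathrm f}=\{2\}$
and $S_{\mathrm r}=\varnothing$. Its core is thus $\{\varnothing,M_{\da2}\}$
for $\Lf$, and trivial for $\Lr$.

\section{Conclusion}
We have determined all abstract domains on which compositional evaluation of
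the $\mus$-calculus agrees with trace-based model checking. Giacobazzi and
Ranzato's thesis that states are intrinsically incomplete holds in a stronger
form: even for verdicts on closed formulae, no countable domain suffices
unless the system is a finite permutation. On the other hand, closed formulae
do not require all sets of traces. Unions of regular sets are necessary and
sufficient, whatever the nesting of fixpoints, negations and quantifiers.
Corollary~\ref{cor:core} also answers, for the three languages considered
here, the question in~\cite{GR06} of which transition systems make the
universal abstraction complete.

We have not classified adequate domains for languages that lack disjunction or
primitive conjunction. For infinite systems, the treatment of quantifiers uses
the fact that every set of states is an atomic proposition, as it is
in~\cite{CC00,GR06}. We do not know the classification when only a prescribed
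family of atomic propositions is available.

\end{document}
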